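\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{longtable}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rcl}{\mathrm{rcl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

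\title{VC density in valued fields with analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, 03C60; Secondary 12J10, 32P05, 52C45}
\keywords{VC density, $p$-adic fields, subanalytic sets, almost real closed fields, dp-minimality}

\begin{document}

\begin{abstract}
Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko have bounded the VC density of $\QQ_p$ in $m$ variables by $2m-1$, and left open whether this is optimal. We show that the correct value is $m$. The same holds for the subanalytic structure on $\QQ_p$, for all $P$-minimal fields with definable Skolem functions, and for all dp-minimal ordered fields with real analytic structure. We also prove that an infinite field is dp-minimal if and only if its VC density in $m$ variables equals $m$ for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Warren~\cite{Warren}, $N$ real polynomials of bounded degree in $m$ variables realize only $O(N^m)$ sign conditions. For an infinite structure $M$, the corresponding exponent is the \emph{VC density} $\vc_M(m)$. It is the least $r$ such that each formula $\varphi(x;y)$ with $|x|=m$ has $O(N^{r+\eps})$ types over a set of $N$ parameters, for every $\eps>0$. One always has $\vc_M(m)\geq m$. Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko~\cite{ADHMS} proved that equality holds in weakly o-minimal theories and in Presburger arithmetic. For $\QQ_p$, for its subanalytic expansion, and more generally for $P$-minimal fields with definable Skolem functions, they obtained $\vc(m)\leq 2m-1$. They left open whether this bound is optimal, and whether $\vc(m)=m$ in every dp-minimal theory.

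Since then, Basu--Patel~\cite{BP} have proved $\vc(m)=m$ for algebraically closed valued fields, using the cohomology of Hrushovski--Loeser spaces, and Bobkov~\cite{Bobkov} has done so for an additive reduct of $\QQ_p$. As far as we know, $2m-1$ has remained the best bound for the field $\QQ_p$ itself.

A concrete instance of the problem is the following. Take a restricted analytic function $f$ on $\ZZ_p^{m}\times \ZZ_p^n$ and points $b_1,\dots,b_N\in \ZZ_p^n$. For each $x\in\ZZ_p^m$, record which of the $f(x,b_i)$ are squares. How many records occur? Our first result shows that there are $O(N^{m+\eps})$ of them. It settles the $p$-adic question in the generality of~\cite{ADHMS}.

\begin{theorem}\label{thm:padic}
Let $K$ be a $P$-minimal field with definable Skolem functions, for instance a finite extension of $\QQ_p$ with its semi-algebraic or subanalytic structure. Then $\vc_K(m)=m$ for all $m$.
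\end{theorem}

Our second result concerns the almost real closed fields with real analytic structure of Nguyen--Stout--Vermeulen~\cite{NSV}. It applies for example to $\RR((t))$ with all restricted real analytic functions. The terminology is recalled in Section~\ref{sec:real}.

\begin{theorem}\label{thm:real}
Let $\cB$ be a strong and rich real Weierstrass system, and let $K$ be an ordered field with $\cB$-analytic structure. Equip $K$ with its natural valuation, with value group $\Gamma$. Then the following are equivalent in the language $\cL_{\val,\cB}$:
\begin{enumerate}
\item $\Gamma/n\Gamma$ is finite for all $n\geq1$,
\item $\vc_K(m)=m$ for all $m$,
\item $K$ is dp-minimal.
\end{enumerate}
\end{theorem}

We build on the method by which~\cite{NSV} proves Hensel minimality, in the sense of~\cite{CHR}, for these fields. An embedding into a Hahn series field gives control of one-variable terms with parameters. Over the real closure, such terms are then described by their position relative to finitely many definable centres. Finally, one returns to the ground field and applies relative quantifier elimination. We apply this scheme to $N$ functions at once, and to $m$ variables in succession. On the $p$-adic side, the centres are provided by cell preparation.

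Done naively, this costs a factor $N^2$ per variable: one factor $N$ to name a nearest centre, and another to locate the distance to it. Our proof shows that the two costs are complementary, in two steps. If about $k$ centres would serve equally well, then naming one of them costs only $N/k$, and only about $k$ of the functions depend on the distance to it. The first step, Proposition~\ref{prop:reduction}, uses this to translate the problem into one about linear decision trees on $\Gamma^m$, in which only $k_j$ trees may read the $j$-th coordinate. The second step, Proposition~\ref{prop:trees}, shows that such trees have $O(k_1\cdots k_m)$ joint outcomes. Here we use the random sampling technique of Clarkson--Shor~\cite{CS}, and the fact that only finitely many slopes occur.

For polynomials, a separate argument avoids both the $\eps$ and the need for Skolem functions. Combining it with Theorem~\ref{thm:real} and Johnson's classification~\cite{Johnson}, we answer the question about dp-minimal theories for all pure fields.

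\begin{theorem}\label{thm:fields}
An infinite field $K$ is dp-minimal in the language of rings if and only if $\vc_K(m)=m$ for all $m$. If $K$ is dp-minimal and not formally real, for instance $K=\QQ_p$ or $K=\mathbb C((t))$, then each formula $\varphi(x;y)$ with $|x|=m$ has $O(N^m)$ types over $N$ parameters.
\end{theorem}

We do not know whether the $\eps$ can be removed in the analytic cases. We also do not treat analytic structure over an algebraically closed residue field, or dp-minimal theories in general.

\section{Preliminaries}

\subsection{VC density}

Let $M$ be an infinite structure, $\varphi(x;y)$ a formula with $|x|=m$, and $B\subset M^{|y|}$ a finite set. The \emph{$\varphi$-type} of $a\in M^m$ over $B$ is $\{b\in B\mid M\models\varphi(a;b)\}$. Let $s_\varphi(N)$ be the largest number of $\varphi$-types over a set of at most $N$ elements, and put
\[
\vc_M(m)=\sup_{\varphi}\ \inf\{r\mid s_\varphi(N)=O(N^r)\}.
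\]
This depends only on the theory of $M$, and does not increase on passing to a reduct. The formula $\bigvee_i x_i=y$ shows that $\vc_M(m)\geq m$. If $\vc_M(1)=1$ then $M$ is dp-minimal, because an ICT pattern of depth two gives $N^2$ types over $O(N)$ parameters. See~\cite{ADHMS} for background.

Call an ordered abelian group $\Gamma$ \emph{non-singular} if $\Gamma/n\Gamma$ is finite for all $n\geq1$. The second part of the following fact is a special case of the quantifier elimination in~\cite{CH}.

\begin{fact}[{\cite[Sec.~5]{JSW}}]\label{fact:oag}
An ordered abelian group $\Gamma$ is dp-minimal if and only if it is non-singular. In that case, every definable subset of $\Gamma^r$ is a Boolean combination of sets $\{\gamma\mid \ell(\gamma)\in U\}$, where $\ell$ is a $\ZZ$-linear form and $U\subset\Gamma$ is either downward closed or a coset of some $n\Gamma$.
\end{fact}

\subsection{Fields with real analytic structure}\label{sec:real}

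Fix a strong and rich real Weierstrass system $\cB$, as in~\cite[Def.~2.1.1]{NSV}. The language $\cL_\cB$ consists of the language of ordered rings, inversion, and a symbol for each element of $\cB$. Adding a predicate for the valuation ring gives $\cL_{\val,\cB}$. The \emph{natural valuation} of an ordered field has the convex hull of $\QQ$ as its valuation ring. We only need the properties below. When $\cB$ consists of the convergent real power series, so that the new symbols are the restricted analytic functions, they go back to~\cite{DMM}.

\begin{fact}\label{fact:analytic}
Let $K$ be an ordered field with $\cB$-analytic structure.
\begin{enumerate}
\item The natural valuation of $K$ is henselian, with residue field $\RR$ \cite[Lem.~2.1.9]{NSV}.
\item The analytic structure extends uniquely to the real closure $K^\rcl$, compatibly with embeddings \cite[Lem.~2.1.10]{NSV}.
\item Real closed fields with $\cB$-analytic structure eliminate quantifiers in $\cL_\cB$ and are o-minimal \cite[Thm.~3.4.3]{CL}.
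\item If $G$ is the natural value group of $K$, then there is an $\cL_\cB$-embedding of $K$ into $\RR((G))$, with its natural analytic structure, which induces the identity on $G$ \cite[Thm.~3.1.3 and its proof]{NSV}.
\end{enumerate}
\end{fact}

\subsection{$P$-minimal fields}

An expansion of a $p$-adically closed field is \emph{$P$-minimal} if, in all models of its theory, the definable subsets of the line are definable in the language of rings. Write $P_d$ for the group of non-zero $d$-th powers. The following cell preparation theorem is due to Denef~\cite{Denef} in the semi-algebraic case and to Cluckers~\cite{Cluckers} in the subanalytic case. In general it follows from work of Darni\`ere--Halupczok~\cite{DH} and Cubides Kovacsics--Delon~\cite{CD}.

\begin{fact}\label{fact:cells}
Let $F$ be $P$-minimal with definable Skolem functions, and let $f_1,\dots,f_r\colon F^n\times F\to F$ be definable. Any finite definable partition of $F^n\times F$ can be refined to a finite partition into cells
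\[
\{(y,z)\mid y\in D,\ \ v\alpha(y)\ \square_1\ v(z-c(y))\ \square_2\ v\beta(y),\ \ z-c(y)\in\lambda P_d\},
\]
on each of which, for all $l$,
\[
d\cdot vf_l(y,z)=vh_l(y)+q_l\cdot v(z-c(y)).
\]
Here $D,\alpha,\beta,c,h_l$ are definable, $\lambda\in F$, $q_l\in\ZZ$, and each $\square_i$ is $<$ or no condition. The last term is omitted if $\lambda=0$.
\end{fact}

\subsection{Notation}

Valuations are written additively, with $v(0)=\infty$. The following symbols recur.

\begin{longtable}{p{2.3cm}p{10cm}}
$\cO,\cM,\Gamma$ & valuation ring, maximal ideal and value group\\
$F$ & the field of Sections~\ref{sec:prep}--\ref{sec:reduction}, real closed or $P$-minimal\\
$\kappa$ & a colour on $F$: the sign, or the class modulo $P_d$\\
$B$, $N$ & a finite set of parameters, and its size\\
$X$ & a finite family of points with $m$ coordinates\\
$S$ & a finite set of slopes in $\QQ^m$\\
$T_j(\gamma)$ & the set of trees in which $\gamma$ opens coordinate $j$\\
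$C,C',\dots$ & constants independent of $B$ and $X$
\end{longtable}

\section{Analysing definable functions}

The goal of this section is to control $N$ members of a definable family of functions simultaneously. The main tool we obtain is Theorem~\ref{thm:homogeneous}. Until Section~\ref{sec:poly}, the valued field $F$ is of one of the following two kinds.

In the \emph{real case}, $F$ is a real closed field with $\cB$-analytic structure, and $v$ is its natural valuation, assumed non-trivial. Definable means $\cL_\cB$-definable with parameters, so the valuation may not be used in definitions. The only \emph{colour} is the sign map.

In the \emph{$p$-adic case}, $F$ is $P$-minimal with definable Skolem functions. The \emph{colours} are the maps $F\to F^\times/P_d\cup\{0\}$.

In both cases a colour is definable and multiplicative, takes finitely many values, and vanishes only at $0$.

\subsection{Preparation in one variable}\label{sec:prep}

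In an ordered field, write $a\asymp b$ if $|a|\leq M|b|$ and $|b|\leq M|a|$ for some integer $M$. We first deduce the valuation property from the embedding theorem of~\cite{NSV}, following the argument of~\cite{DMM} for restricted analytic functions.

\begin{lem}\label{lem:valprop}
Let $A\subset R$ be real closed fields with $\cB$-analytic structure, and let $z\in R$. For every non-zero $b\in\dcl(A\cup\{z\})$ there are $a,c\in A$ and $q\in\QQ$ with $b\asymp a|z-c|^q$.
\end{lem}

\begin{proof}
If $z\in A$, take $a=b$ and $q=0$. Assume $z\notin A$, and embed $A$ into $\RR((G))$ as in Fact~\ref{fact:analytic}(4). By Fact~\ref{fact:analytic}(3), the type of an element over $A$ is determined by its cut.

Suppose that $g=v(z-c)\notin G$ for some $c\in A$. Then the cut of $z-c$ is realized by $t^g$ or $-t^g$ in $\RR((G+\QQ g))$. Hence $\dcl(A\cup\{z\})$ embeds over $A$ into this field, with $|z-c|\mapsto t^g$. The claim follows, since every non-zero element there is $\asymp at^{qg}$ for some $a\in A$ and $q\in\QQ$.

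Otherwise, as both residue fields are $\RR$, the set $v(z-A)\subset G$ has no maximum. By spherical completeness there is $z^*\in\RR((G))$ with $v(z^*-c)=v(z-c)$ for all $c\in A$. Given $c\in A$, take $c'\in A$ with $v(z-c')>v(z-c)$. Then $z-c$, $c'-c$ and $z^*-c$ have the same sign. So $z^*$ realizes the cut of $z$, and $\dcl(A\cup\{z\})$ embeds into $\RR((G))$ over $A$. The claim holds with $q=0$.
\end{proof}

The \emph{$\kappa$-shape} of a tuple $u$ in $F$ consists of the colours $\kappa(u_i)$, together with the set of pairs $(i,j)$ for which $v(u_i)\leq v(u_j)$.

\begin{lem}\label{lem:prep}
Let $f\colon F^n\times F\to F^r$ be definable and let $\kappa$ be a colour. There are $t\geq1$, definable maps $a,c\colon F^n\to F^t$ and a colour $\kappa_1$ such that the $\kappa_1$-shape of
\[
u=(a_1(y),\dots,a_t(y),\ z-c_1(y),\dots,z-c_t(y))
\]
determines the following, for each $l$: the colour $\kappa(f_l(y,z))$ and, if this is non-zero, a $\QQ$-linear form in the finite values $v(u_i)$ which is equal to $vf_l(y,z)$.
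\end{lem}

\begin{proof}
In the $p$-adic case, apply Fact~\ref{fact:cells} to the partition by the colours of the $f_l$. Let $c$ list the centres of the cells. Let $a$ list the functions $\alpha,\beta,h_l$, extended by zero, and the indicator functions of the sets $D$. Let $\kappa_1$ be the class modulo $P_d$, for a common multiple $d$ of the exponents that occur.

In the real case we use compactness, as in~\cite{DS}. Apply Lemma~\ref{lem:valprop} in elementary extensions of $F$, with $A=\dcl(F\cup\{y\})$. We obtain finitely many definable functions $a_i,c_i$, rationals $q_i$ and an integer $M$ such that, whenever $f_l(y,z)\neq0$, some $i$ satisfies
\[
M^{-1}|f_l(y,z)|\ \leq\ |a_i(y)|\,|z-c_i(y)|^{q_i}\ \leq\ M|f_l(y,z)|.
\]
The factor with exponent $q_i$ is omitted if $q_i=0$, and $z\neq c_i(y)$ otherwise. Where these inequalities hold, $vf_l=va_i+q_iv(z-c_i)$. Take an o-minimal cell decomposition adapted to these sets and to the signs of the $f_l$. Add the functions bounding the cells to $c$, and the indicator functions of their bases to $a$.
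\end{proof}

\subsection{Choosing a centre}

Given many centres $c_i$, we want to describe all differences $z-c_i$ using a single one. The next lemma says that the number of possible choices is almost as large as the number of differences that still depend on $z$ afterwards.

\begin{lem}\label{lem:centre}
Let $\kappa$ be a colour and $\eps>0$. There are a colour $\kappa'$ refining $\kappa$, an element $\eta\in\Gamma$ and a finite set $\Theta\subset\Gamma$ with the following property. Let $(c_i)_{i\in I}$ be a finite non-empty family in $F$, and let $z\in F$ be different from all $c_i$. Then there are an integer $1\leq k\leq|I|$ and at least $k|I|^{-\eps}$ indices $i_0$, called \emph{admissible}, such that for
\[
c=c_{i_0},\qquad \gamma=v(z-c),\qquad T=\{i\mid v(c_i-c)>\gamma-\eta\}
\]
the following hold.
\begin{enumerate}
\item $|T|\leq k$.
\item If $i\notin T$, then $z-c_i$ and $c-c_i$ have the same valuation and the same colour $\kappa$.
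\item If $i\in T$, then the pair $(v(z-c_i)-\gamma,\ \kappa(z-c_i))$ is a function of $\kappa'(z-c)$, of $\kappa'(c_i-c)$, and of the position of $v(c_i-c)-\gamma$ relative to the elements of $\Theta$. This function depends only on $\kappa$ and $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The real case.} Put $\kappa'=\kappa$, $\eta=0$ and $\Theta=\emptyset$. Let $c^*$ be a centre for which $|z-c^*|$ is minimal, so that $\mu=v(z-c^*)$ is maximal. Call $i_0$ admissible if $v(c_{i_0}-c^*)>\mu$, and let $k$ be the number of such indices. For admissible $i_0$ we have $\gamma=\mu$, and $T$ is the set of admissible indices. This gives (1). For $i\in T$ we have $z-c_i\in(z-c)(1+\cM)$, which gives (3).

Let $i\notin T$. Both $v(z-c_i)$ and $v(c^*-c_i)$ are at most $\mu$, so they are equal by the ultrametric inequality. No centre lies strictly between $z$ and $c^*$, so $z-c_i$ and $c^*-c_i$ have the same sign. Finally $c-c_i\in(c^*-c_i)(1+\cM)$, and (2) follows.

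\emph{The $p$-adic case.} Let $\varpi$ be a uniformizer, with $v(\varpi)=1$. Let $\kappa$ be the class modulo $P_d$, and take $e\geq1$ with $1+\cM^e\subset P_d$. Put $J=\lceil1/\eps\rceil$, $L=(J+1)e$ and $\eta=e$. Let $\Theta$ be the set of integers from $-e$ to $L$. Let $\kappa'$ be the class modulo $P_{d'}$, where $d'$ is a common multiple of $d$ and the order of $(\cO/\cM^{L+e})^\times$.

Let $\mu=\max_iv(z-c_i)$ and $I_j=\{i\mid v(z-c_i)\geq\mu-je\}$. Since $1\leq|I_0|\leq\dots\leq|I_J|\leq|I|$, there is $j<J$ with $|I_{j+1}|\leq|I|^{\eps}|I_j|$. Put $k=|I_{j+1}|$, and call the elements of $I_j$ admissible. For admissible $i_0$ we have $\mu-je\leq\gamma\leq\mu$. Hence $T\subset I_{j+1}$, which gives (1). For $i\notin T$ we have $(z-c_i)/(c-c_i)\in1+\cM^e$, which gives (2).

For $i\in T$, write $z-c_i=(z-c)(1-u)$ with $u=(c_i-c)/(z-c)$. Then $v(u)>-e$ and $v(1-u)\leq\mu-\gamma\leq Je$. So the valuation and the colour $\kappa$ of $1-u$ are determined by $u$ modulo $\cM^L$. This class is zero if $v(u)\geq L$. Otherwise it is determined by the integer $v(u)$ and by the unit $u\varpi^{-v(u)}$ modulo $\cM^{L+e}$. By the choice of $d'$, the latter is determined by $v(u)$ and $\kappa'(u)$. This proves (3).
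\end{proof}

\subsection{Decision trees}

This subsection is purely combinatorial. Let $G$ be a divisible ordered abelian group and let $S\subset\QQ^m$ be finite.

\begin{defn}
An \emph{$S$-tree} over $G$ is a finite rooted binary tree in which each inner node carries a test
\[
\langle s,\gamma\rangle<\theta
\]
on a variable $\gamma\in G^m$, with \emph{slope} $s\in S$ and \emph{threshold} $\theta\in G$. The two children of the node correspond to the answers yes and no. Some inner nodes are marked as \emph{$j$-gates}, each for one $j\in\{1,\dots,m\}$. Coordinate $j$ is \emph{open} at a node if the path from the root to that node passes from some $j$-gate to its yes-child. We require that each slope is supported on the coordinates that are open at its node, except that the slope of a $j$-gate may also involve coordinate $j$.
\end{defn}

A point $\gamma\in G^m$ follows a path in such a tree $\tau$, and ends at a leaf $\tau(\gamma)$. For a finite family $(\tau_b)_{b\in B}$ of trees, the \emph{outcome} of $\gamma$ is $(\tau_b(\gamma))_{b\in B}$. We write $T_j(\gamma)$ for the set of $b$ such that $j$ is open at $\tau_b(\gamma)$. It depends only on the outcome.

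\begin{prop}\label{prop:trees}
Given $m$, $S$ and $C$, there is $C'$ such that the following holds. Let $(\tau_b)_{b\in B}$ be a finite family of $S$-trees with at most $C$ nodes each, and let $k_1,\dots,k_m\geq1$ be real numbers. Then the points $\gamma$ with $|T_j(\gamma)|\leq k_j$ for all $j$ have at most $C'k_1\cdots k_m$ different outcomes.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of these outcomes, and choose a point $\gamma_\sigma$ for each $\sigma\in\Sigma$. The answers to all tests at these points form a finite system of rational linear inequalities in the coordinates of the points and the thresholds. This system is also solvable in $\RR$, so we may assume that $G=\RR$. We use induction on $m$, the case $m=0$ being trivial. Put $h=2m(m+1)$.

\emph{Step 1: if $k_j\leq h$ for some $j$, then $|\Sigma|\leq C''\prod_{i\neq j}k_i$.}

Let $\tau_b^-$ be obtained from $\tau_b$ by answering no at every $j$-gate, without performing the test. No remaining test involves coordinate $j$, so $\tau_b^-$ is a tree in the other $m-1$ coordinates. If $b\notin T_j(\gamma)$, then $\tau_b^-(\gamma)=\tau_b(\gamma)$. Hence each $\gamma_\sigma$ opens a coordinate $i\neq j$ in at most $k_i+h$ of the trees $\tau_b^-$. By induction, the points $\gamma_\sigma$ have $O(\prod_{i\neq j}k_i)$ outcomes for the family $(\tau_b^-)$.

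Fix one such outcome $\sigma^-$. It singles out a path in each $\tau_b$. For a point $\gamma$ with outcome $\sigma^-$, we have $b\in T_j(\gamma)$ if and only if $\gamma$ satisfies the test of some $j$-gate on this path. For each $s\in S$, list the $b$ whose path contains a $j$-gate of slope $s$, in decreasing order of the largest threshold of such a gate. If $b$ belongs to $T_j(\gamma)$ because of a gate of slope $s$, then all its predecessors in this list belong to $T_j(\gamma)$ too.

So if $|T_j(\gamma)|\leq h$, then $T_j(\gamma)$ is contained in the set $\widetilde T$ formed by the first $h$ members of each list. This set depends only on $\sigma^-$ and has at most $h|S|$ elements. The outcome of $\gamma$ is determined by $\sigma^-$ and the leaves $\tau_b(\gamma)$ for $b\in\widetilde T$. Thus at most $C^{h|S|}$ elements of $\Sigma$ give rise to $\sigma^-$, which proves Step 1.

\emph{Step 2: each outcome is almost determined by $m$ trees.}

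We use the usual link between Helly's theorem and bases of linear programs, see~\cite{Amenta}. Fix a compact cube $Q$ containing all $\gamma_\sigma$. For $\sigma\in\Sigma$ and $b\in B$, let $Q_b(\sigma)$ be the set of points of $Q$ that satisfy the non-strict forms of all answers along the path to the leaf $\sigma_b$. It is compact and convex, and contains $\gamma_\sigma$. For $R\subset B$, let $w_R(\sigma)$ be the lexicographically least point of $Q\cap\bigcap_{b\in R}Q_b(\sigma)$. This point depends only on the restriction $\sigma|_R$. Put $w(\sigma)=w_B(\sigma)$.

The points of $Q$ lexicographically below $w(\sigma)$ form a convex set, which is disjoint from $\bigcap_{b\in B}Q_b(\sigma)$. By Helly's theorem, it is already disjoint from the intersection of at most $m$ of the $Q_b(\sigma)$. So there is $I(\sigma)\subset B$ with $|I(\sigma)|\leq m$ such that
\[
w_R(\sigma)=w(\sigma)\quad\text{whenever } I(\sigma)\subset R.
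\]

Moreover, $\sigma$ is determined by $w=w(\sigma)$ and the signs of $\langle s,\gamma_\sigma-w\rangle$ for $s\in S$. Indeed, consider a test $\langle s,\gamma\rangle<\theta$ on a path of $\gamma_\sigma$. If $\langle s,w\rangle\neq\theta$, then $\gamma_\sigma$ gives the same answer as $w$. If $\langle s,w\rangle=\theta$, the answer is given by the sign of $\langle s,\gamma_\sigma-w\rangle$. So we can recover each path, starting from the root. Consequently, for each $R$, the map $\sigma\mapsto\sigma|_R$ is at most $3^{|S|}$-to-one on the outcomes with $I(\sigma)\subset R$.

\emph{Step 3: sampling.}

Let $k=k_j$ be the least of $k_1,\dots,k_m$. Choose $R\subset B$ by including each element independently with probability $1/k$. For $\sigma\in\Sigma$, we have $I(\sigma)\subset R$ with probability at least $k^{-m}$. Conditionally on this event, the expected size of $T_i(\gamma_\sigma)\cap R$ is at most $m+k_i/k\leq(m+1)k_i/k$. By Markov's inequality, with conditional probability at least $1/2$ we have
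\[
|T_i(\gamma_\sigma)\cap R|\leq hk_i/k\quad\text{for all } i.
\]
Hence there is an $R$ for which at least $|\Sigma|/(2k^m)$ outcomes satisfy these inequalities and $I(\sigma)\subset R$. For $i=j$ the bound is $h$, so Step 1 applies to $(\tau_b)_{b\in R}$. Together with Step 2 it gives
\[
\frac{|\Sigma|}{2k^m}\ \leq\ 3^{|S|}C''\prod_{i\neq j}\frac{hk_i}{k}.
\]
As $k=k_j$, this says that $|\Sigma|\leq C'k_1\cdots k_m$.
\end{proof}

\subsection{From functions to trees}\label{sec:reduction}

We now apply the two preceding lemmas once for each variable. Families of points may contain repetitions, which are counted with multiplicity. All trees are over the divisible hull of $\Gamma$.

\begin{prop}\label{prop:reduction}
Let $f\colon F^m\times F^n\to F^r$ be definable, let $\kappa$ be a colour and let $\eps>0$. There are a constant $C$ and a finite set $S\subset\QQ^m$ with the following property. For every finite family $X$ of points of $F^m$ and every $B\subset F^n$ of size $N\geq1$, there are a subfamily $X'$, integers $k_1,\dots,k_m\geq1$, a map $\gamma\colon X'\to\Gamma^m$, and $S$-trees $(\tau_b)_{b\in B}$ with at most $C$ nodes each, such that:
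\begin{enumerate}
\item $|X'|\geq C^{-1}N^{-m-\eps}\,k_1\cdots k_m\,|X|$.
\item $|T_j(\gamma(x))|\leq k_j$ for all $x\in X'$ and all $j$.
\item For each $b$ and $l$, the colour $\kappa(f_l(x,b))$ is constant on the $x\in X'$ for which $\gamma(x)$ reaches a given leaf of $\tau_b$. If it is non-zero, then on these $x$ we have
\[
vf_l(x,b)=\langle s,\gamma(x)\rangle+\theta
\]
for a constant $\theta$ and some $s\in S$ supported on the coordinates open at that leaf.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$, take $X'=X$ and trees with a single node. Let $m\geq1$ and write $x=(x',z)$ with $z\in F$. Apply Lemma~\ref{lem:prep} to $f$, with $y=(x',b)$, to obtain $t$, $a$, $c$ and $\kappa_1$. Apply Lemma~\ref{lem:centre} to $\kappa_1$ and $\eps/4$, to obtain $\kappa'$, $\eta$ and $\Theta$.

\emph{A common centre.} For $x\in X$, consider the $tN$ centres $c_i(x',b)$, indexed by $(b,i)\in B\times\{1,\dots,t\}$. If $z$ is one of them, put $k(x)=1$ and call one index of a centre equal to $z$ admissible. Otherwise, let $k(x)$ and the admissible indices be as in Lemma~\ref{lem:centre}.

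There is a power of two $k_m$ such that $k_m/2<k(x)\leq k_m$ for at least $|X|/(2+\log_2(tN))$ of the points. Each of these has at least $\frac12k_m(tN)^{-\eps/4}$ admissible indices. By averaging over the $tN$ indices and the finitely many values of $\kappa'$, we find an index $(b_0,i_0)$ and a subfamily $X_1$ with
\[
|X_1|\geq C_1^{-1}N^{-1-\eps/2}\,k_m\,|X|,
\]
such that on $X_1$ we have $k(x)\leq k_m$, the index $(b_0,i_0)$ is admissible, and $\lambda=\kappa'(z-c_{i_0}(x',b_0))$ is constant. Abbreviate $c^0=c_{i_0}(x',b_0)$, and write $a_i$ and $c_i$ for $a_i(x',b)$ and $c_i(x',b)$.

\emph{The first $m-1$ coordinates.} Apply the induction hypothesis to the map
\[
(x',(b,b_0))\mapsto(a_1,\dots,a_t,\ c_1-c^0,\dots,c_t-c^0),
\]
with colour $\kappa'$, exponent $\eps/2$, the family $(x')_{x\in X_1}$ and the parameter set $B\times\{b_0\}$. There are only $t$ possibilities for this map, so the constants and slopes are independent of $X$ and $B$. We obtain $X'\subset X_1$, integers $k_1,\dots,k_{m-1}$, coordinates $\gamma_1,\dots,\gamma_{m-1}$ and trees $\tau_b'$. Condition (1) follows. Put $\gamma_m(x)=v(z-c^0)$ if $\lambda\neq0$, and $\gamma_m(x)=0$ if $\lambda=0$.

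\emph{The last coordinate.} We obtain $\tau_b$ by extending each leaf of $\tau_b'$ that is reached from $X'$. At such a leaf, the colours $\kappa'$ of the $a_i$ and the $c_i-c^0$ are known. Those of their valuations that are finite are known affine functions of the open coordinates. We first obtain the same information, for the colour $\kappa_1$, about each $z-c_i$.

If $\lambda=0$, then $z-c_i=c^0-c_i$ and there is nothing to do. If $\lambda\neq0$, then for $i=1,\dots,t$ in turn we add an $m$-gate with the test
\[
\gamma_m-\eta<v(c_i-c^0),
\]
where the right side is replaced by its affine expression. If $c_i=c^0$, we use a constant on the right which is so large that the test holds throughout $X'$. If the answer is no, Lemma~\ref{lem:centre}(2) gives the valuation and colour of $z-c_i$, without reference to $\gamma_m$. If the answer is yes, then coordinate $m$ is open, and we add tests that compare $v(c_i-c^0)-\gamma_m$ with the elements of $\Theta$. Lemma~\ref{lem:centre}(3) then gives the colour of $z-c_i$, and expresses its valuation as $\gamma_m$ plus a constant.

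Finally, we add tests that compare the finite values $v(a_i)$ and $v(z-c_i)$ with one another. These involve only open coordinates. Each resulting leaf determines the $\kappa_1$-shape in Lemma~\ref{lem:prep}, and (3) follows.

The sizes of the trees are bounded, and the slopes lie in a finite set, independently of $X$ and $B$. For $j<m$, the sets $T_j$ are those of the trees $\tau_b'$. Coordinate $m$ is opened in $\tau_b$ only if $(b,i)$ lies in the set $T$ of Lemma~\ref{lem:centre} for some $i$. This happens for at most $k(x)\leq k_m$ values of $b$, which proves (2).
\end{proof}

\begin{theorem}\label{thm:homogeneous}
Let $f\colon F^m\times F^n\to F^r$ be definable, let $\kappa$ be a colour and let $\eps>0$. There is $C$ such that the following holds. For all finite $X\subset F^m$, all $B\subset F^n$ of size $N\geq1$ and all $\theta_1,\dots,\theta_r\in\Gamma$, there is $Y\subset X$ with $|Y|\geq|X|/(CN^{m+\eps})$ such that:
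\begin{enumerate}
\item For all $b\in B$ and all $l$, the colour $\kappa(f_l(x,b))$ and the truth value of $vf_l(x,b)<\theta_l$ are constant for $x\in Y$.
\item The functions $x\mapsto vf_l(x,b)$ that are finite on $Y$ fall into at most $C$ classes modulo constant functions.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reduction}, and append the tests $vf_l(x,b)<\theta_l$ to the leaves. They involve only open coordinates. By Proposition~\ref{prop:trees}, the points of $X'$ have $O(k_1\cdots k_m)$ outcomes. Let $Y$ be the set of points with the most frequent one. The factor $k_1\cdots k_m$ cancels, so $Y$ has the required size, and (1) holds. For (2), two functions with the same slope differ by a constant on $Y$.
\end{proof}

\subsection{Polynomials}\label{sec:poly}

For Theorem~\ref{thm:fields} we need a version which holds over every valued field. The proof adapts the linear algebra bound for zero patterns of R\'onyai--Babai--Ganapathy~\cite{RBG}. The optimal bases used below come from valuated matroids~\cite{DW}, and the resulting pieces are modelled on the cells of a tropical linear space~\cite{Speyer}.

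\begin{prop}\label{prop:poly}
For all $m$ and $d$ there is $C$ such that the following holds. Let $K$ be a valued field, let $g_1,\dots,g_N\in K[x_1,\dots,x_m]$ have degree at most $d$, and let $\cP$ be a set of at most $N$ pairs of indices. Let $X\subset K^m$ be a finite set on which no $g_i$ has a zero. Then $X$ can be partitioned into at most $CN^m$ sets $Y$ such that:
\begin{enumerate}
\item For $\{i,j\}\in\cP$, the sign of $vg_i(x)-vg_j(x)$ is constant on $Y$.
\item There are a set $I$ of at most $C$ indices, relations $g_i=\sum_{a\in I}c_{ia}g_a$ with $c_{ia}\in K$, and indices $a(i)\in I$, such that for all $i$ and all $x\in Y$,
\[
vg_i(x)=v\big(c_{i,a(i)}g_{a(i)}(x)\big)=\min_{a\in I}v\big(c_{ia}g_a(x)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The span of the $g_i$ has dimension $D\leq\binom{m+d}{d}$. Fix a determinant function on it. Call $I$ a \emph{basis} if $(g_a)_{a\in I}$ is a basis of the span, and fix a total order on the bases. Put
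\[
\Delta_I=\det(g_a)_{a\in I}\Big/\prod_{a\in I}g_a,
\]
and call $I$ \emph{optimal} at $x$ if $v\Delta_I(x)$ is minimal among all bases.

Given $I$, write $g_i=\sum_{a\in I}c_{ia}g_a$ and $u_{ia}=c_{ia}g_a/g_i$. If $c_{ia}\neq0$, then replacing $a$ by $i$ gives a basis $I[a\to i]$, and $\Delta_{I[a\to i]}=\pm u_{ia}\Delta_I$ by Cramer's rule. So if $I$ is optimal at $x$, then all $u_{ia}(x)$ lie in $\cO$, and $u_{ia}(x)$ is a unit exactly when $I[a\to i]$ is an optimal basis at $x$. Since $\sum_au_{ia}=1$, for each $i$ some $u_{ia}(x)$ is a unit.

We attach three invariants to $x\in X$. Let $I(x)$ be the first optimal basis. Let $E(x)$ be the set of $(i,a)$ for which $u_{ia}(x)$ is a unit, with respect to $I(x)$. Let $H(x)$ be the set of $(\{i,j\},i)$ with $\{i,j\}\in\cP$ and $vg_i(x)\leq vg_j(x)$. Points with the same invariants satisfy (1) and (2). So it suffices to bound $|X|$ when its points have pairwise different invariants.

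Fix $x$ and put $I=I(x)$. For each $(a,a')\in I^2$, choose $i$ with $(i,a)\in E(x)$ for which $v(c_{ia'}/c_{ia})$ is minimal. This is possible since $(a,a)\in E(x)$. Let $G_x$ be the product of the following factors:
\begin{itemize}
\item $\Delta_I$, and the $D^2$ functions $\Delta_{I[a\to i]}$ for these choices;
\item for each $\{i,j\}\in\cP$, the product $g_ig_j$ if $vg_i(x)=vg_j(x)$, and otherwise the square of the one that has smaller valuation at $x$.
\end{itemize}
For every $x'\in X$ we have
\[
vG_x(x')\ \geq\ \nu(x'):=(D^2+1)\min_Jv\Delta_J(x')+2\sum_{\{i,j\}\in\cP}\min\big(vg_i(x'),vg_j(x')\big),
\]
with equality for $x'=x$.

Suppose that equality holds at $x'$. Then $H(x)\subset H(x')$, and all bases used in $G_x$ are optimal at $x'$. In particular $I(x')\leq I$. We claim that if $I(x')=I$, then $E(x)\subset E(x')$. Let $(i',a)\in E(x)$ and $a'\in I$, and let $i$ be the index chosen for $(a,a')$. As $u_{ia}(x')$ is a unit and $u_{ia'}(x')\in\cO$, we have
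\[
v(c_{ia'}/c_{ia})+vg_{a'}(x')-vg_a(x')\geq0.
\]
By minimality, the same holds with $i'$ in place of $i$. Thus $u_{i'a}(x')$ has the least valuation among all $u_{i'a'}(x')$, so it is a unit. This proves the claim.

Order $X$ first by $I(x)$, and then by decreasing $|E(x)|+|H(x)|$, breaking ties arbitrarily. We have shown that $vG_x(x')>\nu(x')$ whenever $x'$ comes after $x$. So the matrix $(G_x(x')/G_{x'}(x'))_{x,x'}$ has entries in $\cO$, and is unitriangular modulo $\cM$. Hence the $G_x$ are linearly independent over $K$. After multiplication by $(g_1\cdots g_N)^{D^2+1}$, they are polynomials of degree at most $(D^2+3)dN$ in $m$ variables. Therefore $|X|=O(N^m)$.
\end{proof}

\section{Relative quantifier elimination}

To return from the real closure to the ground field, we eliminate quantifiers relative to the value group alone. The result of~\cite[Sec.~4.2]{NSV} involves an angular component map, which we must avoid, since it increases the dp-rank.

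\subsection{Pure valued fields}

An \emph{angular component} is a group morphism $\ac\colon K^\times\to k^\times$ to the residue field that extends the residue map on $\cO^\times$. Consider henselian valued fields which either have residue characteristic zero, or are defectless with algebraically closed residue field of characteristic $p$ and satisfy $[-v(p),v(p)]\subset p\Gamma$. Here $v(p)=\infty$ is allowed. For such fields with an angular component, every formula in field variables is uniformly equivalent to a Boolean combination of polynomial equations, residue field formulas in angular components of polynomials, and value group formulas in valuations of polynomials. This is due to Pas~\cite{Pas} in residue characteristic zero; see Halevi--Hasson~\cite{HH} for residue characteristic $p$. The following consequence is standard.

\begin{lem}\label{lem:pure}
Let $\KK$ be a sufficiently saturated valued field as above. Assume either that its residue field $k$ is algebraically closed, or that $\KK$ is ordered, $\cO$ is convex and $k$ is real closed. Let $h\colon A\to A'$ be an isomorphism of small valued subfields, which preserves the order in the second case. If the induced map $v(A^\times)\to v(A'^\times)$ is elementary in $\Gamma$, then $h$ is elementary.
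\end{lem}

\begin{proof}
In the first case $k^\times$ is divisible, and in the second $k^{>0}$ is. So there is an angular component $\ac$, which we take to preserve signs in the second case. The map induced by $h$ on residue fields extends to an embedding $\bar h$ into $k$ of the (ordered) field generated by $\ac(A^\times)$. By quantifier elimination in $k$, the map $\bar h$ is elementary. The formula
\[
\ac'(h(a)u)=\bar h(\ac a)\res(u),\qquad a\in A^\times,\ u\in\cO^\times,
\]
gives a well-defined morphism on $A'^\times\cO^\times$. By divisibility again, it extends to an angular component $\ac'$ on $\KK$, preserving signs in the second case. By the elimination result above, $h$ is elementary as a partial map from $(\KK,\ac)$ to $(\KK,\ac')$. In the second case the order is defined by the same formula in both structures.
\end{proof}

\subsection{Adding analytic structure}

We now extend maps one element at a time, using o-minimality of the real closure as in~\cite[Sec.~3.1]{NSV}.

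\begin{prop}\label{prop:QE}
Let $K$ be an ordered field with $\cB$-analytic structure, whose natural valuation $v$ is non-trivial. Then every $\cL_{\val,\cB}$-formula is equivalent in $K$ to a Boolean combination of formulas
\[
t>0\qquad\text{and}\qquad t_1\cdots t_r\neq0\ \wedge\ \psi(vt_1,\dots,vt_r),
\]
where $t$ and the $t_i$ are $\cL_\cB$-terms and $\psi$ is a formula of ordered abelian groups.
\end{prop}

\begin{proof}
Let $\KK$ be a sufficiently saturated elementary extension of $K$. It has $\cB$-analytic structure, and its valuation is convex and henselian with real closed residue field. Call an isomorphism $h\colon A\to A'$ between small $\cL_\cB$-substructures of $\KK$ \emph{good} if it preserves the valuation ring and induces an elementary map on values. By compactness, it suffices to show that good maps form a back-and-forth system.

Let $h$ be good and let $z\in\KK$. By Lemma~\ref{lem:pure}, there is $z'\in\KK$ such that $h$ extends to a map $A(z)\to A'(z')$ with $z\mapsto z'$ that is elementary for ordered valued fields. By Fact~\ref{fact:analytic}(2) and (3), $h$ also extends to an isomorphism $A^\rcl\to A'^{\,\rcl}$ of elementary $\cL_\cB$-substructures of $\KK^\rcl$. The elements $z$ and $z'$ realize corresponding cuts over these. By o-minimality, $h$ therefore extends to an isomorphism $h_1$ from the $\cL_\cB$-structure generated by $A$ and $z$ to the one generated by $A'$ and $z'$. Both lie in $\KK$.

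Let $b\neq0$ be in the domain of $h_1$. By Lemma~\ref{lem:valprop}, $b$ is $\asymp$ to an element of $A(z)^\rcl$. Hence $b^d\asymp g$ for some $d\geq1$ and $g\in A(z)$. As $h_1$ preserves the order, also $h_1(b)^d\asymp h_1(g)$. So $d\cdot v(b)=v(g)$ and $d\cdot v(h_1b)=v(h_1g)$. Since $h_1$ is elementary on $A(z)$ for valued fields, it follows that $h_1$ is good.
\end{proof}

\section{Proofs of our main results}

In each proof it remains to establish the upper bound on types. We fix $\varphi(x;y)$ with $|x|=m$, a set $B$ of $N\geq1$ parameters, and a set $X$ of points with pairwise different $\varphi$-types over $B$. We must bound $|X|$.

\subsection{The $p$-adic case}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Apply Theorem~\ref{thm:homogeneous} to $F=K$, with $f$ the indicator function of $\varphi$ and any colour. All points of the resulting set $Y$ have the same $\varphi$-type over $B$, so $|Y|\leq1$. Hence $|X|\leq CN^{m+\eps}$.
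\end{proof}

\subsection{Almost real closed fields}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We have already noted that (2) implies (3). If $K$ is dp-minimal then so is its quotient $\Gamma$, and (1) follows from Fact~\ref{fact:oag}.

Assume (1). If $\Gamma=0$, then $K=\RR$ is o-minimal and (2) is in~\cite{ADHMS}. So assume $\Gamma\neq0$. A $\ZZ$-linear form in valuations of terms is again the valuation of a term. By Proposition~\ref{prop:QE} and Fact~\ref{fact:oag}, there are therefore terms $f_1,\dots,f_r$, downward closed sets $U_l\subset\Gamma$ and $n\geq1$ such that the truth value of $\varphi(x;b)$ is determined by:
\begin{itemize}
\item the signs of the $f_l(x,b)$;
\item for the non-zero $f_l(x,b)$, whether $vf_l(x,b)\in U_l$, and the class of $vf_l(x,b)$ in $\Gamma/n\Gamma$.
\end{itemize}
Since $X\times B$ is finite, we can replace each condition $vf_l\in U_l$ on it by a condition $vf_l<\theta_l$ with $\theta_l\in\Gamma$.

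Apply Theorem~\ref{thm:homogeneous} in $F=K^\rcl$, to obtain $Y\subset X$. On $Y$, all the data above are constant, except for the classes modulo $n\Gamma$. Since $Y$ and $B$ consist of tuples from $K$, the functions $x\mapsto vf_l(x,b)$ that are finite on $Y$ take values in $\Gamma$. Choose one of them from each of the at most $C$ classes modulo constants. If two points of $Y$ give congruent values modulo $n\Gamma$ to the chosen functions, then they do so for all of them, and hence have the same $\varphi$-type. So $|Y|\leq|\Gamma/n\Gamma|^C$, and $|X|=O(N^{m+\eps})$.
\end{proof}

We mention two consequences, valid in the structures of Theorem~\ref{thm:padic} and the dp-minimal ones of Theorem~\ref{thm:real}.
\begin{enumerate}
\item (Fractional Helly theorem~\cite{Matousek}) Every definable family of subsets of $K^m$ has fractional Helly number at most $m+1$.
\item (Zarankiewicz's problem~\cite[Thm.~2.1]{FPSSZ}) Fix a definable relation on $K^m\times K^n$ and an integer $k$. If the bipartite graph that it induces on two sets of size $N$ contains no $K_{k,k}$, then this graph has $O(N^{2-1/m+\eps})$ edges.
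\end{enumerate}

\subsection{Dp-minimal fields}

By Johnson's classification~\cite{Johnson}, an infinite dp-minimal field has a possibly trivial henselian defectless valuation with non-singular value group, whose residue field is algebraically closed, real closed or $p$-adically closed. If the residue characteristic is $p>0$, then $[-v(p),v(p)]\subset p\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $K$ be dp-minimal, with a valuation as above. If the residue field is real closed, then $K\equiv\RR((\Gamma))$ by the Ax--Kochen--Ershov theorem. In this case $K$ is formally real, and Theorem~\ref{thm:real}, applied to $\RR((\Gamma))$ with its restricted analytic functions, gives $\vc_K(m)=m$. In the other cases we show that $|X|=O(N^m)$.

If the residue field is $p$-adically closed, compose $v$ with its $p$-adic valuation. The new valuation is henselian and finitely ramified, with finite residue field and non-singular value group. So the residue field is now algebraically closed or finite. We may take $K$ sufficiently saturated. We may also take $v$ non-trivial, since otherwise $K$ is algebraically closed and any non-trivial valuation will do.

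We claim that $\varphi$ is a Boolean combination of conditions of the form
\[
g=0,\qquad vg-vg'\in U,\qquad vg\in\gamma+n\Gamma,\qquad \ac_e(g)=\lambda,
\]
where $g,g'$ are polynomials in $(x,y)$ and $U$ is downward closed. The last kind occurs only for a finite residue field, and there $\ac_e\colon K^\times\to(\cO/\cM^e)^\times$ is a morphism extending the reduction map on $\cO^\times$. For an algebraically closed residue field, the claim follows from Lemma~\ref{lem:pure}, compactness and Fact~\ref{fact:oag}. For a finite residue field, field quantifiers can be eliminated relative to the groups $K^\times/(1+\cM^e)$, by Basarab~\cite{Basarab}; see also~\cite[Prop.~4.3]{Flenner}. By saturation, these groups split compatibly as $(\cO/\cM^e)^\times\times\Gamma$, and the claim follows from Fact~\ref{fact:oag} again.

On $X\times B$, each condition $vg-vg'\in U$ can be replaced by $vg<v(cg')$ for some $c\in K^\times$. Thus there are $O(N)$ non-zero polynomials $g_i$ in $x$, of bounded degree, such that the type of $x\in X$ is determined by the following: which $g_i(x)$ vanish, $O(N)$ comparisons between the $vg_i(x)$, the classes of the $vg_i(x)$ modulo $n\Gamma$, and the $\ac_e g_i(x)$.

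We next remove the zeros. Choose $c\in K^\times$ whose valuation exceeds all finite values $vg_i(x)$ with $x\in X$. Move each point of $X$ slightly, so that no $g_i$ vanishes, the non-zero values change only by factors in $1+\cM^e$, and the zero values get valuation greater than $v(c)$. Add the constant polynomial $c$ to the list, together with its comparisons with all $g_i$. The data of a moved point then determine the type of the original one.

Proposition~\ref{prop:poly} partitions the moved points into $O(N^m)$ sets $Y$, and it suffices to bound $|Y|$ by a constant. The comparisons are constant on $Y$. By part (2) of the proposition, the classes of all $vg_i(x)$ modulo $n\Gamma$ are determined by those with $i\in I$. This finishes the proof for an algebraically closed residue field.

For a finite residue field, put $a=a(i)$ and write
\[
g_i=c_{ia}g_aw_i,\qquad w_i=\sum_{a'\in I}\frac{c_{ia'}}{c_{ia}}\cdot\frac{g_{a'}}{g_a}.
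\]
On $Y$, the function $w_i$ is a unit and all its summands lie in $\cO$. For each pair $(a,a')$, let $r_{aa'}$ have least valuation among the ratios $c_{ia'}/c_{ia}$ with $a(i)=a$, if there are any. The class of $r_{aa'}g_{a'}(x)/g_a(x)$ in the finite ring $\cO/\cM^e$ determines the class of the corresponding summand of $w_i(x)$, for every $i$ with $a(i)=a$. So all $\ac_eg_i(x)$ are determined by at most $|I|^2$ such classes and the values $\ac_eg_a(x)$ with $a\in I$. Hence $|Y|$ is bounded, and $|X|=O(N^m)$.

The converse holds because $\vc_K(1)=1$ implies dp-minimality.
\end{proof}

\end{document}
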